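# Maximal Shifts in Free Resolutions of Length Three

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $S$ be a polynomial ring over an infinite field, let $I\subset S$ be a homogeneous ideal, and let $t_p$ be the largest degree of a minimal $p$-th syzygy of $S/I$. We determine all triples $(t_1,t_2,t_3)$ that occur when $S/I$ has projective dimension three, and all that occur when $S/I$ is also Cohen-Macaulay. The best upper bound for $t_3$ in terms of $t_1$ and $t_2$ is an infinite staircase. It meets the bound $t_1+t_2$ of Eisenbud, Huneke and Ulrich only at its outer corners, and the ideals found there are Gorenstein with pure resolution. For ideals of finite colength in any number $n\ge3$ of variables, generated in degree $d$, we show that $t_p\le (n-\frac12)d$ for $p<n$. The constant $n-\frac12$ is optimal already for $p=2$.

## 1 Introduction

Let $S=K[x_1,\dots,x_n]$, where $K$ is an infinite field, and let $\mathfrak m$ be the ideal of the variables. For a finitely generated graded module $M$, let $t_p(M)$ be the top degree of $\operatorname{Tor}_p(M,K)$. When an ideal $I$ is understood we put $t_p=t_p(S/I)$.

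Every strictly increasing sequence is the sequence of maximal shifts of a Cohen-Macaulay module (Eisenbud and Schreyer [2009]). Cyclic modules behave differently. Eisenbud, Huneke and Ulrich [2006, Corollaries 4.1 and 4.2] deduced from their bound on the regularity of Tor that
$$t_n\le t_p+t_{n-p}\qquad\text{and}\qquad t_n\le n\,t_1$$
when $\dim S/I\le1$. This raises the question of exactly which sequences $(t_1,t_2,\dots)$ come from ideals. In projective dimension two the answer can be read off from the Hilbert-Burch theorem. We answer the question in projective dimension three.

To positive integers $a<b<c<2b$ we attach the numbers
$$k=\left\lceil\frac{c-b}{2b-c}\right\rceil,\qquad \delta=(2k+1)a-kc,\qquad \epsilon=a+b-c .$$
Thus $k$ is the least integer with $(k+1)c\le(2k+1)b$. We will use this in the equivalent form
$$\delta\le(2k+1)\epsilon,\qquad (2k-1)\epsilon<\delta+c-2a. \tag{1}$$

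An ideal that is not principal has $t_1<t_2$, because every generator occurs in a Koszul relation. So the following theorem covers all cases.

**Theorem 1.1** *Let $a,b,c$ be positive integers with $a<b$. Say that $(a,b,c)$ occurs if it equals $(t_1,t_2,t_3)$ for some $S/I$ of projective dimension three.*

*(a) If $c\le b$, then $(a,b,c)$ occurs if and only if*
$$b-a+3\le c\le 5a-2b .$$

*(b) If $b<c$, then $(a,b,c)$ occurs if and only if $c<2b$ and either $\delta>0$ or $\delta=\epsilon=0$.*

*(c) The triple $(a,b,c)$ occurs with $S/I$ Cohen-Macaulay if and only if*
$$b<c<2b,\qquad \delta\ge0,\qquad \epsilon\le\max\{\delta,\,2\delta-2\}.$$

For example, $(3,5,8)$ satisfies $t_3\le t_1+t_2$ and $t_3\le3t_1$, but it does not occur. The triple $(3,7,8)$ occurs, but not for a Cohen-Macaulay ring.

In Section 2 we construct an alternating form on the syzygies of $I$. Its rank is an even integer, and this is the source of the discrete parameter $k$. Together with the examples of Section 5, it gives the sharp form of the convexity inequality.

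**Corollary 1.2** *Let $a<b\le2a$. The largest value of $t_3$ among the rings $S/I$ of projective dimension three with $t_1\le a$ and $t_2\le b$ is*
$$\max_{h\ge1}\ \left\lfloor (2h+1)\min\left\{\frac ah,\ \frac b{h+1}\right\}\right\rfloor ,$$
*and it is attained by a Gorenstein ring. In projective dimension three, the equality $t_3=t_1+t_2$ holds if and only if $S/I$ is Gorenstein with pure resolution.*

In the coordinates $(t_2/t_1,\ t_3/t_1)$ this bound is a staircase with outer corners at $(1+1/h,\ 2+1/h)$ for $h=1,2,\dots$.

In Section 3 we allow any number of variables and bound the shifts before the last one. From $t_n\le nt_1$ one gets only $t_p<nt_1$. The truth is smaller by half of a generator degree.

**Theorem 1.3** *Let $n\ge3$, and let $I$ be $\mathfrak m$-primary and generated in degrees at most $d$. Then either $t_{n-1}\le(n-1)d$ or*
$$t_{n-1}+t_n\le(2n-1)d-2 .$$
*In particular $t_p\le(n-\frac12)d$ for all $p<n$. On the other hand, if $d\ge3(n-2)$ and $d\equiv n \pmod 2$, then some $\mathfrak m$-primary ideal generated by $n+1$ forms of degree $d$ has*
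$$t_2\ge\left(n-\tfrac12\right)d-\tfrac32(n-2).$$

In Section 4 we prove the last inequality of Theorem 1.1(c), using Pfaffian adjoints to study the canonical module in low degrees. In Section 5 we construct the ideals required for parts (b) and (c). Part (a) is proved in Section 6.

The inequality $t_p\le t_1+t_{p-1}$, for $p$ the projective dimension, was extended to all ideals by Herzog and Srinivasan [2013]; see McCullough [2018] for further results of this kind. El Khoury and Srinivasan [2016] proved subadditivity at the next to last step for Gorenstein rings. An Artinian example with $t_2>2t_1$ in four variables, due to Caviglia, appears in Eisenbud, Huneke and Ulrich [2006], and McCullough and Seceleanu [2020] found Gorenstein examples in more variables. Theorem 1.1(c) shows that for Cohen-Macaulay rings of codimension three with $t_1=d$ the largest possible $t_2$ is
$$\max\{2d,\ \lfloor(5d-3)/2\rfloor\}.$$
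So subadditivity holds there for $d\le4$ and fails for every $d\ge5$.

The conjecture of Eisenbud, Huneke and Ulrich on when a power of $I$ equals a power of $\mathfrak m$ has been proved by Yang [2026], and we do not discuss powers here. We do not know the analogue of Theorem 1.1 in projective dimension four or more.

**Two reductions**

Extending $K$ and factoring out a regular sequence of linear forms does not change graded Betti numbers. So, except in Section 3, we take $S=K[x,y,z]$ and $\operatorname{depth}S/I=0$, and we write $(a,b,c)=(t_1,t_2,t_3)$. When proving inequalities we also take $K$ algebraically closed. Since $\operatorname{Tor}_3(S/I,K)$ is the socle of $S/I$ shifted by $3$, the top degree of $I^{\rm sat}/I$ is $c-3$.

We also use truncation, as in Eisenbud, Huneke and Ulrich [2006].

**Lemma 1.4** *Suppose that $t_1(S/I)\le d$, and let $J=I\cap\mathfrak m^d$. Then $J$ is generated in degree $d$, and $t_p(S/J)=t_p(S/I)$ whenever $t_p(S/I)\ge d+p-1$.*

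*Proof.* The module $\operatorname{Tor}_p(I/J,K)$ vanishes in degrees $\ge d+p$. Hence $\operatorname{Tor}_p(S/J,K)\to\operatorname{Tor}_p(S/I,K)$ is surjective in degree $d+p-1$ and bijective in higher degrees. ∎

## 2 An alternating form on the syzygies

Call an integer $h\ge0$ *admissible* if
$$hc\le(2h+1)a\qquad\text{and}\qquad(h+1)c\le(2h+1)b .$$

**Theorem 2.1** *If $b<c$, then there is an admissible integer $h\ge1$. Consequently $c<2b$ and $\delta\ge0$. If $\delta=0$, then $S/I$ is Gorenstein with pure resolution, and $\epsilon=0$.*

This gives the necessity in Theorem 1.1(b). We will deduce it from a more precise statement, which is needed again in Section 4.

Let
$$0\to F_3\xrightarrow{d_3}F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}S$$
be the minimal resolution of $S/I$. We use the same letters for free modules and their sheaves on $\mathbf P^2$, and we omit twists from the names of maps.

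Choose a socle element of $S/I$ of degree $c-3$, and a linear functional on $(S/I)_{c-3}$ that does not kill it. The functional defines an Artinian Gorenstein quotient $S/G$ of $S/I$ with socle degree $c-3$. By Buchsbaum and Eisenbud [1977], the minimal resolution of $S/G$ has the form
$$0\to S(-c)\xrightarrow{g^*}P^*(-c)\xrightarrow{\psi}P\xrightarrow{g}S$$
with $\psi$ alternating. Let $\alpha$ be a map of resolutions lifting $S/I\to S/G$. The induced map of socles is nonzero, so $\alpha_3:F_3\to S(-c)$ is surjective. Put
$$\lambda=\alpha_1^*\alpha_2:F_2\to F_1^*(-c),\qquad \sigma=d_2^*\lambda:F_2\to F_2^*(-c).$$
Then
$$\sigma=\alpha_2^*\psi^*\alpha_2\qquad\text{and}\qquad\lambda d_3=d_1^*\alpha_3 . \tag{2}$$
Thus $\sigma$ is alternating, and the image of $\lambda$ contains the image of $d_1^*$.

Let $\mathcal E$ be the kernel of $d_1:F_1\to\mathcal O$. It is a reflexive sheaf on $\mathbf P^2$, hence a vector bundle, and $H^1_*(\mathcal E)=I^{\rm sat}/I$. Since $\sigma d_3=0$ and $\mathcal E=\operatorname{coker}d_3$, the map $\sigma$ is induced by an alternating map
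$$\theta:\mathcal E\to\mathcal E^*(-c).$$

**Proposition 2.2** *Let $C\subset\mathbf P^2$ be an irreducible curve that does not meet $V(I)$, and let $2h$ be the rank of $\sigma$ at a general point of $C$. Then $h$ is admissible.*

*Proof.* Let $m=\deg C$, and pull all maps back to the normalization of $C$. There the resolution and its dual become exact sequences of vector bundles. Consider the bundles
$$\mathcal A=\operatorname{im}\sigma,\qquad \mathcal B=\operatorname{im}\lambda,\qquad \mathcal B'=\operatorname{im}\big(\lambda^*:F_1\to F_2^*(-c)\big).$$
Because $\sigma$ is alternating, it induces an injection $\mathcal A\to\mathcal A^*(-c)$ of bundles of rank $2h$. Therefore $\deg\mathcal A\le-hcm$.

By (2), the kernel $\mathcal O(-c)$ of $d_2^*$ lies in $\mathcal B$. This gives an exact sequence
$$0\to\mathcal O(-c)\to\mathcal B\to\mathcal A\to0 .$$
In particular $\mathcal B$, and hence also $\mathcal B'$, has rank $2h+1$.

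Since $\lambda^*d_2=-\sigma$, the bundle $\mathcal B'$ contains $\mathcal A$. The quotient has rank one and is an image of $\operatorname{coker}d_2=\mathcal O$. So there is an exact sequence
$$0\to\mathcal A\to\mathcal B'\to\mathcal O\to0 .$$

The bundles $\mathcal B'(a)$ and $\mathcal B(b)$ are globally generated, so their degrees are nonnegative. It follows that
$$-(2h+1)am\le\deg\mathcal B'\le-hcm,\qquad -(2h+1)bm\le\deg\mathcal B\le-(h+1)cm . \tag{3}$$
These are the required inequalities. ∎

*Proof of Theorem 2.1.* If $\operatorname{codim}I\ge2$, apply Proposition 2.2 to a general line. Otherwise $I=fI'$ with $\deg f>0$ and $\operatorname{codim}I'\ge2$. The shifts of $I$ are those of $I'$ increased by $\deg f$. So an integer $h$ admissible for $I'$ is admissible for $I$, and it satisfies $hc<(2h+1)a$.

As $b<c$, an admissible $h$ is positive, and its existence gives $c<2b$ and $h\ge k$. Hence
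$$\frac k{2k+1}\le\frac h{2h+1}\le\frac ac ,$$
so $\delta\ge0$.

Suppose that $\delta=0$. Then $\operatorname{codim}I\ge2$, and $k$ is the only admissible integer. We will show that $I=G$. The chosen socle element lifts to a socle element of $S/(I\cap\mathfrak m^a)$, because $c-2\ge a$. By Lemma 1.4 we may therefore replace $I$ by $I\cap\mathfrak m^a$ and keep the same $G$. Now $F_1=W\otimes S(-a)$, where $W=I_a$.

On a general line, (3) shows that the globally generated bundle $\mathcal B'(a)$ has degree zero, so it is trivial. Hence the kernel of $\lambda^*$ at a general point of the line is a constant subspace of $W$. Two general points span a general line, so the kernel of $\lambda^*$ at a general point of $\mathbf P^2$ is a fixed subspace $W_0\subset W$. By (2) this kernel lies in the kernel of $d_1$. Thus the forms in $W_0$ vanish at a general point, and $W_0=0$.

It follows that $\dim W=2k+1$, so $\mathcal E$ has rank $2k$ and degree $-(2k+1)a=-kc$. Now $\theta$ is an injection between bundles of equal rank and equal degree, so it is an isomorphism.

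Let $\mathcal E_G$ be the kernel of $g:P\to\mathcal O$. By (2), $-\theta$ is the composite
$$\mathcal E\xrightarrow{\alpha_1}\mathcal E_G\xrightarrow{\alpha_2^*}\mathcal E^*(-c).$$
The second map has the stated target because $d_3^*\alpha_2^*=\alpha_3^*g$. Therefore the nonzero module $H^1_*(\mathcal E)=I^{\rm sat}/I$ is a direct summand of $H^1_*(\mathcal E_G)=S/G$. The latter is indecomposable, so the two are isomorphic. Hence $I^{\rm sat}=S$ and $I=G$.

This Gorenstein ideal is generated in degree $a$, so all its first syzygies have degree $c-a$. Thus the resolution is pure and $\epsilon=0$. ∎

## 3 Syzygies of large degree

In this section $n\ge3$ is arbitrary. We use the following facts on linkage (Peskine and Szpiro [1974]). Suppose $I$ is $\mathfrak m$-primary and $\mathfrak c\subset I$ is generated by a regular sequence of $n$ forms whose degrees add up to $D$. Let $J=\mathfrak c:I$. Then $I=\mathfrak c:J$, and
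$$J/\mathfrak c\cong\operatorname{Ext}^n(S/I,S)(-D).$$
In particular, the minimal generators of $J/\mathfrak c$ have the degrees $D-n-s$, where $s$ runs through the socle degrees of $S/I$. Linkage is used in a related way by Huneke, Polini and Ulrich [2026] to study equigenerated ideals with $t_n=nd-1$.

*Proof of the inequality in Theorem 1.3.* Suppose that $t_{n-1}>(n-1)d$. Choose $\mathfrak c\subset I$ generated by a regular sequence of $n$ forms of degree $d$, and let $J=\mathfrak c:I$. The assumption shows that $I\ne\mathfrak c$, so $J\ne S$. Since $I/\mathfrak c$ is generated in degrees at most $d$, the socle of $S/J$ lies in degrees at least $(n-1)d-n$.

The minimal resolution of $J/\mathfrak c$ is the dual of that of $S/I$, twisted by $-nd$. So $J/\mathfrak c$ begins in degree $r=nd-t_n$, and it has a minimal relation in degree $s=nd-t_{n-1}<d$. In degrees less than $d$ we may identify $J/\mathfrak c$ with $J$.

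Choose $0\ne u\in J_r$. The ideal $(u)$ has no relations, so there is a form $v\in J\setminus(u)$ of degree at most $s-1$. Write $u=wu'$ and $v=wv'$ with $u',v'$ coprime. Both $u'$ and $v'$ have positive degree, and so $w\notin J$.

Complete $u',v'$ to a regular sequence by $n-2$ general elements of $\mathfrak c_d$, and let $\mathfrak b$ be the ideal generated by this sequence. The submodule of $S/J$ generated by $w$ is a nonzero quotient of $(S/\mathfrak b)(-\deg w)$, and it contains a socle element. Hence
$$r+\deg v-\deg w+(n-2)d-n\ \ge\ (n-1)d-n .$$
This gives $r+s\ge d+1$.

If equality held, then $w$ would be a unit and $S/J$ would be nonzero in the socle degree of $S/\mathfrak b$. This would force $J=\mathfrak b$. But the lowest relation of $\mathfrak b$ has degree $\deg u+\deg v=d>s$, a contradiction. Thus $r+s\ge d+2$, which is the asserted inequality.

The bound for $t_p$ follows because $t_1<t_2<\dots<t_n$. ∎

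For the examples we use a polynomial of the kind introduced by Burch [1968] to produce socle elements for ideals with three generators.

*Proof of the last statement of Theorem 1.3.* Put $N=n-2$, and write $d=2m+N$, so that $m\ge N$. Call the variables $x_1,\dots,x_N,y,z$, and set
$$\ell=\sum_{i=1}^Nx_iy^{i-1}z^{N-i},\qquad u=y^{m+N},\qquad v=y^mz^N+\ell z^m .$$
The forms $y^mu$ and $z^mv$ have degree $d$ and are coprime. Complete them to a regular sequence by forms $f_1,\dots,f_N$ of degree $d$. Let
$$\mathfrak c=(y^mu,\ z^mv,\ f_1,\dots,f_N),\qquad \mathfrak c'=(u,\ v,\ f_1,\dots,f_N),\qquad I=\mathfrak c+(\ell y^mz^m).$$
Since $\mathfrak c:y^mz^m=\mathfrak c'$, the ideal $J=\mathfrak c:I$ equals $\mathfrak c':\ell$.

Modulo $(y^N,z^N)$ we have $x_i(yz)^{N-1}\equiv y^{N-i}z^{i-1}\ell$. Therefore $\mathfrak m$ multiplies the monomial $y^m(yz)^{N-1}$ into
$$\mathfrak c'+(\ell)=(\ell,\ y^{m+N},\ y^mz^N,\ f_1,\dots,f_N).$$
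The monomial does not itself lie in this ideal. Indeed, its degree $m+2N-2$ is less than $d$, so the $f_i$ may be ignored, and then the claim is clear on setting all $x_i=0$.

The degrees of the generators of $\mathfrak c'$ add up to $(n-1)d+N$. So $J/\mathfrak c'$ has a minimal generator of degree $(n-1)d-m-2N$. Taking the coefficient of $\ell y^mz^m$ maps the module of syzygies of the $n+1$ generators of $I$ onto $J(-d)$, and hence onto $(J/\mathfrak c')(-d)$. That module therefore has a minimal generator of degree
$$nd-m-2N=\left(n-\tfrac12\right)d-\tfrac32N .$$
This degree exceeds $d$, so it is at most $t_2$. ∎

## 4 Relations on the canonical module

We return to three variables. The next result, with Theorem 2.1, gives the necessity in Theorem 1.1(c).

**Theorem 4.1** *If $I$ is $\mathfrak m$-primary, then $\epsilon\le\max\{\delta,\,2\delta-2\}$.*

*Proof.* If $k=1$, the assertion is that $b\le2a$ or $b+c\le5a-2$, which is Theorem 1.3. If $\delta=0$, it follows from Theorem 2.1. So assume that $k\ge2$ and $\delta\ge1$, and suppose that
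$$\epsilon>\max\{\delta,\,2\delta-2\}.$$
By (1) we have $c-2a>3\epsilon-\delta\ge2\delta+3$. Thus for $h>k$,
$$(2h+1)a-hc=\delta-(h-k)(c-2a)<0 ,$$
and $k$ is the only admissible integer. Setting $j=c-b=a-\epsilon$, we also have
$$j+\delta<a,\qquad j+2\delta\le a+1<c-a . \tag{4}$$

By Lemma 1.4 we may assume that $I$ is generated by $W=I_a$. Proposition 2.2 now applies to every irreducible curve. It shows that $\theta$ has rank $2k$ outside a finite subset of $\mathbf P^2$.

We have $H^1_*(\mathcal E)=S/I$. The module
$$\omega=H^1_*(\mathcal E^*(-c))$$
has minimal presentation $F_2^*(-c)\to F_3^*(-c)$. It therefore begins in degree $0$ and has a minimal relation in degree $j$. We will show that no such relation exists. Let $\varphi\in\omega_0$ be the image of $1\in S/I$ under the map induced by $\theta$.

*Step 1: Pfaffian adjoints.* Let $V\subset W$ be a general subspace of dimension $2k+1$. It has no base points. The kernel $\mathcal E_V$ of $V\otimes\mathcal O(-a)\to\mathcal O$ has rank $2k$ and fits into an exact sequence
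$$0\to\mathcal E_V\xrightarrow{\iota}\mathcal E\to(W/V)\otimes\mathcal O(-a)\to0 .$$
The Pfaffian of $\theta_V=\iota^*\theta\iota$ is a form $\Delta_V$ of degree $(2k+1)a-kc=\delta$. The Pfaffian adjoint is a map
$$\tau_V:\mathcal E_V^*(-c)\to\mathcal E_V(\delta)$$
whose composites with $\theta_V$, in either order, are multiplication by $\Delta_V$.

At a given point where $\theta$ has rank $2k$, the fiber of $\mathcal E_V$ is complementary to the kernel of $\theta$ for general $V$. So $\Delta_V$ does not vanish there. We can therefore choose subspaces $V_1,V_2$ whose Pfaffians $\Delta_1,\Delta_2$ are nonzero and coprime. We write $\mathcal E_i,\iota_i,\theta_i,\tau_i$ for the corresponding objects, and $I_i$ for the ideal generated by $V_i$.

The map $\tau_i\iota_i^*$ induces an $S$-linear map
$$v_i:\omega\to H^1_*(\mathcal E_i(\delta))=(S/I_i)(\delta).$$
We claim that for all $\xi\in\omega$,
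$$v_i(\varphi)=\Delta_i\qquad\text{and}\qquad v_i(\xi)\,\varphi=\Delta_i\,\xi . \tag{5}$$
The map $\iota_i$ induces the natural surjection $S/I_i\to S/I$, so the first formula follows from $\tau_i\theta_i=\Delta_i$. For the second, note that
$$\iota_i^*(\theta\iota_i\tau_i\iota_i^*-\Delta_i)=0 .$$
Thus $\theta\iota_i\tau_i\iota_i^*-\Delta_i$ factors through the kernel of $\iota_i^*$. That kernel is a direct sum of line bundles, so the induced map on $H^1_*$ is zero. This proves (5). It also shows that $\iota_i^*$ is injective on $H^1_*$.

The map $\theta_1$ embeds $\mathcal E_1$ in $\mathcal E_1^*(-c)$, and the module $H^0_*(\mathcal E_1^*)$ is a quotient of $V_1^*\otimes S(a)$. Hence
$$H^0(\mathcal E_1(t))=0\quad\text{for }t<c-a . \tag{6}$$
In particular, by (4), the forms in $V_1$ have no linear syzygy.

*Step 2: The maps $v_1,v_2$ have no common kernel in degrees $\le j$.* Suppose that $\xi\in\omega_t$, with $t\le j$, is killed by both maps. Then $\Delta_2\xi=0$ by (5). Let $C$ be the curve $\Delta_2=0$, which need not be reduced, and write $\partial$ for the connecting maps of restriction to $C$. We get $\iota_1^*\xi=\partial s$ for some
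$$s\in H^0\big(\mathcal E_1^*(t+\delta-c)|_C\big).$$
Now $\partial(\tau_1s)=v_1(\xi)=0$, so $\tau_1s$ lifts to $H^0(\mathcal E_1(t+2\delta))$. This group is zero by (4) and (6). Therefore $\tau_1s=0$, and applying $\theta_1$ gives $\Delta_1s=0$. Since $\Delta_1$ is a nonzerodivisor on $C$, we get $s=0$. Hence $\xi=0$.

*Step 3: There is no relation in degree $j$.* Let $\xi\in\omega$ have degree $t\le j$. Since $t+\delta<a$, we may regard $v_1(\xi)$ and $v_2(\xi)$ as polynomials. Put
$$q(\xi)=\Delta_2v_1(\xi)-\Delta_1v_2(\xi)\in S_{t+2\delta}.$$
The map $q$ is $S$-linear in this range of degrees, and $q(\varphi)=0$. Applying $v_1$ to the equation $\Delta_2\xi=v_2(\xi)\varphi$ shows that $q(\xi)\in I_1$.

If $q(\xi)=0$, then coprimality gives a form $w$ with $v_i(\xi)=w\Delta_i$ for $i=1,2$. Step 2 then gives $\xi=w\varphi$. So $q$ induces injections
$$(\omega/S\varphi)_t\hookrightarrow(I_1)_{t+2\delta}\qquad\text{for }t\le j .$$
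By (4), the target is zero for $t<j-1$ and is contained in $V_1$ for $t=j-1$. Also $\varphi\ne0$, since $v_1(\varphi)=\Delta_1$.

The minimal generators of $\omega$ of degree less than $j$ may thus be taken to be $\varphi$ and elements $\xi_1,\dots,\xi_r$ of degree $j-1$, possibly none, with the $q(\xi_i)\in V_1$ linearly independent. A minimal relation of degree $j$ has the form
$$w\varphi+\sum \ell_i\xi_i=0$$
with linear forms $\ell_i$. Applying $q$ gives a linear syzygy on $V_1$, so all $\ell_i=0$. Applying $v_1$ then gives $w\Delta_1=0$ in $S$, so $w=0$. This is the desired contradiction. ∎

## 5 Trimming Pfaffian ideals

Fix positive integers $a<b<c<2b$ with $\delta\ge0$, and put $e=\delta+c-2a$. By (1) we have $0\le\epsilon<e$. Also $\epsilon<a$, because $b<c$.

We first construct Gorenstein ideals. Their possible generator degrees are known (Diesel [1996]). We include the argument because we need to prescribe one row of the matrix.

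**Proposition 5.1** *There is an $\mathfrak m$-primary Gorenstein ideal $G=(p_0,\dots,p_{2k})$ with*
$$t_1(S/G)\le a,\qquad t_2(S/G)=c-a+\min\{\delta,\epsilon\},\qquad t_3(S/G)=c .$$
*If $\epsilon>\delta$, and $r_1,r_2$ are coprime forms of degree $e$, we may arrange that $\deg p_0=a-\delta$ and $(p_1,\dots,p_{2k}):p_0=(r_1,r_2)$.*

*Proof.* Let $a_0\le\dots\le a_{2k}$ be positive integers with sum $kc$ and with $a_{2k-1}+a_{2k}<c$. Consider an alternating matrix whose $(i,j)$ entry is a form of degree $c-a_i-a_j$. Its submaximal Pfaffians $p_i$ have degrees $a_i$. By Buchsbaum and Eisenbud [1977], if they have no common zero in $\mathbf P^2$, then they generate a Gorenstein ideal presented by this matrix. Its maximal shifts are $(a_{2k},\,c-a_0,\,c)$. A general matrix has this property, because the alternating matrices of odd size and corank at least three form a set of codimension three.

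Suppose first that $\epsilon\le\delta$. Take $a_0=a-\epsilon=c-b$. Take $a_1,\dots,a_{2k}$ to differ from one another by at most one and to have sum $kc-(c-b)$. Their average is $a-(\delta-\epsilon)/2k$, which lies between $a_0$ and $a$ by (1).

We must check that $a_{2k-1}+a_{2k}<c$. If not, then $a_1+\dots+a_{2k}$ is at least $kc-(k-1)$ for $c$ odd, and at least $kc-2(k-1)$ for $c$ even. Since $2b-c$ is positive and has the parity of $c$, in either case $c-b\le(k-1)(2b-c)$. This contradicts the definition of $k$.

Now suppose that $\epsilon>\delta$. Then $\delta<a$ and $c-2a=e-\delta>0$, so we may use the degrees $(a-\delta,a,\dots,a)$. Let the row with index $0$ be $(0,r_1,r_2,0,\dots,0)$, and choose the complementary $2k\times2k$ block generally.

At a point where the row is nonzero, the Pfaffians all vanish only if the block has corank at least three on the kernel of the row, a space of dimension $2k-1$. This is impossible if $k=1$, and is a condition of codimension three otherwise. At the finitely many points where the row vanishes, a general block is invertible. So the Pfaffians have no common zero. The formula for the colon ideal holds because the matrix presents $G$. ∎

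*Proof of Corollary 1.2.* Let $c$ be the displayed maximum. The term $h=1$ shows that $c>b$, and clearly $c<2b$. The upper bound is now trivial if $t_3\le t_2$, and follows from Theorem 2.1 otherwise. The triple $(a,b,c)$ has an admissible integer, so $\delta\ge0$, and Proposition 5.1 shows that the bound is attained.

If an ideal has $t_3=t_1+t_2$, then its triple has $\epsilon=0$. By (1) and Theorem 2.1 it has $\delta=0$, and $S/I$ is Gorenstein with pure resolution. The converse follows from the self-duality of the resolution. ∎

To raise $t_2$ without changing $t_3$, we multiply $p_0$ by a suitable ideal. Multiplying a Pfaffian generator by $\mathfrak m$ is the trimming construction of Christensen, Veliche and Weyman [2019].

*Proof of sufficiency in Theorem 1.1(b) and (c).* By Lemma 1.4 it is enough to find an ideal with $t_1\le a$, $t_2=b$ and $t_3=c$, which in case (c) must be $\mathfrak m$-primary. If $\epsilon\le\delta$, use the ideal $G$ of Proposition 5.1.

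Otherwise $\epsilon>\delta\ge1$. Define integers $i,j$ with $i+j=\epsilon$, and an ideal $\mathfrak a$, as follows.

- In case (b), take $i=0$, $j=\epsilon$ and $\mathfrak a=(x)$.
- In case (c), take $i=\lfloor\epsilon/2\rfloor$, $j=\lceil\epsilon/2\rceil$ and $\mathfrak a=(x^{i+1},y^{j+1})$.

In case (c) we have $\epsilon\le2\delta-2$. So in both cases $\mathfrak a$ is generated in degrees at most $\delta$.

Apply Proposition 5.1 with the coprime forms
$$r_1=z^e,\qquad r_2=x^iy^jz^{e-\epsilon}+x^e ,$$
and let
$$I=p_0\mathfrak a+(p_1,\dots,p_{2k}).$$
Then $t_1(S/I)\le a$. Since $x^e\in\mathfrak a$, we have $G/I\cong B(\delta-a)$, where
$$B=S/\big(\mathfrak a+(z^e,\ x^iy^jz^{e-\epsilon})\big).$$
In case (c) this module has finite length, so $I$ is $\mathfrak m$-primary.

The least common multiple of any two of the monomials defining $B$ has degree at most $e+\epsilon$. That of the last two is $x^iy^jz^e$. It has degree $e+\epsilon$ and is divisible by no other generator, so it gives a minimal syzygy. Thus $t_2(B)=e+\epsilon$.

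Every socle monomial of $B$ divides $x^iy^jz^{e-1}$, and this monomial is itself zero in $B$. Thus $t_3(B)\le e+\epsilon+1$. Since $e+\epsilon+a-\delta=b$, we obtain
$$t_2(G/I)=b,\qquad t_3(G/I)\le b+1\le c .$$

Consider the long exact sequence of $\operatorname{Tor}(-,K)$ for
$$0\to G/I\to S/I\to S/G\to0 .$$
The connecting map $K(-c)=\operatorname{Tor}_3(S/G,K)\to\operatorname{Tor}_2(G/I,K)$ is zero, because $b<c$. Also $t_2(S/G)=c-a+\delta<b$. Therefore $t_2(S/I)=b$ and $t_3(S/I)=c$. ∎

**Example 5.2** The triple $(5,11,12)$ has $k=1$, $\delta=3$ and $\epsilon=4$. With $p_0=y^2$ the construction gives
$$I=(x^3y^2,\ y^5,\ z^5,\ x^5+x^2y^2z).$$
This ideal of four quintics has a minimal syzygy of degree $11$, namely
$$x^2z^4\cdot x^3y^2=y^2z^4\cdot(x^5+x^2y^2z)-x^2y^4\cdot z^5 .$$

## 6 When the last shift does not increase

*Proof of Theorem 1.1(a).* Suppose that $(a,b,c)$ occurs and $c\le b$. The two inequalities to be proved persist when $a,b,c$ are increased by the same amount. So we may remove a common factor from $I$. The shifts of an $\mathfrak m$-primary ideal increase strictly, so now $I$ has codimension two. Let $\mathcal I$ be its ideal sheaf.

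Since $c\le b$, the row of $d_3$ belonging to a generator of $F_2$ of degree $b$ is zero. Hence
$$\mathcal E=\mathcal E_0\oplus\mathcal O(-b)$$
for some bundle $\mathcal E_0$.

Because $H^2(F_1(b-3))=0$, it follows that $H^1(\mathcal I(b-3))\ne0$. The ideal $I^{\rm sat}$ contains a nonzero form of degree $c-3$, and this form is coprime to a general element of $I_a$. So $V(I)$ is a subscheme of a complete intersection of type $(c-3,a)$, and $H^1(\mathcal I(t))=0$ for $t>a+c-6$. This proves that $b-a+3\le c$.

Next let $\mathcal F=F_1/\mathcal E_0$. It is an extension of $\mathcal I$ by $\mathcal O(-b)$, so it is torsion-free of rank two and degree $-b$. A general element of $(F_1)_a$ gives a section of the globally generated sheaf $\mathcal F(a)$ with only finitely many zeros.

The cokernel of this map $\mathcal O(-a)\to\mathcal F$ is locally free outside a finite set and has positive depth at every closed point. It is therefore of the form $\mathcal I'(a-b)$, where $\mathcal I'$ is the ideal sheaf of a finite scheme, possibly empty. The images of the generators of $F_1$ generate an ideal $I'$ with sheaf $\mathcal I'$, and $I'$ is generated in degrees at most $2a-b$. The kernel of $F_1\to\mathcal I'(a-b)$ is $\mathcal E_0\oplus\mathcal O(-a)$, so
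$$(I'^{\,\rm sat}/I')(a-b)\cong H^1_*(\mathcal E_0)\cong I^{\rm sat}/I .$$
Thus $t_3(S/I')=c+a-b$. Since $\dim S/I'\le1$, the inequality $t_3\le3t_1$ quoted in the introduction applies. It gives $c+a-b\le3(2a-b)$, that is, $c\le5a-2b$.

Conversely, suppose that $c\le b$ and both inequalities hold. Then we can write $c+a-b=i+j+l$ with $1\le i,j,l\le2a-b$. Let
$$I=x^{b-a}(x^i,y^j,z^l)+(y^a).$$
Then $t_1=a$. Since $j<a$, there is an exact sequence
$$0\to\big(S/(x^i,y^j,z^l)\big)(a-b)\to S/I\to S/(x^{b-a},y^a)\to0 .$$
The module on the left has $t_1\le a$ and $t_2<t_3=c$. The module on the right has projective dimension two, and its second Tor is $K(-b)$. The connecting map from $K(-b)$ is zero because $a<b$. Hence $t_2(S/I)=b$ and $t_3(S/I)=c$. ∎

## References

D. A. Buchsbaum and D. Eisenbud: Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3. Amer. J. Math. 99 (1977) 447–485.

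L. Burch: A note on the homology of ideals generated by three elements in local rings. Proc. Cambridge Philos. Soc. 64 (1968) 949–952.

L. W. Christensen, O. Veliche and J. Weyman: Trimming a Gorenstein ideal. J. Commut. Algebra 11 (2019) 325–339.

S. J. Diesel: Irreducibility and dimension theorems for families of height 3 Gorenstein algebras. Pacific J. Math. 172 (1996) 365–397.

D. Eisenbud, C. Huneke and B. Ulrich: The regularity of Tor and graded Betti numbers. Amer. J. Math. 128 (2006) 573–605.

D. Eisenbud and F.-O. Schreyer: Betti numbers of graded modules and cohomology of vector bundles. J. Amer. Math. Soc. 22 (2009) 859–888.

S. El Khoury and H. Srinivasan: A note on the subadditivity of syzygies. arXiv:1602.02116 (2016).

J. Herzog and H. Srinivasan: A note on the subadditivity problem for maximal shifts in free resolutions. arXiv:1303.6214 (2013).

C. Huneke, C. Polini and B. Ulrich: Restrictions on the Betti tables of licci ideals. arXiv:2608.06019 (2026).

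J. McCullough: On the maximal graded shifts of ideals and modules. arXiv:1801.08194 (2018).

J. McCullough and A. Seceleanu: Quadratic Gorenstein algebras with many surprising properties. Arch. Math. 115 (2020) 509–521.

C. Peskine and L. Szpiro: Liaison des variétés algébriques I. Invent. Math. 26 (1974) 271–302.

F. Yang: A proof of the Eisenbud-Huneke-Ulrich conjecture. arXiv:2609.25385 (2026).
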